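\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\covn}{\mathcal{N}}
\newcommand{\wLip}{\widetilde{\operatorname{Lip}}}
\newcommand{\namb}[1]{\Vert #1\Vert_{L_2(\mu)}}
\newcommand{\nemp}[1]{\Vert #1\Vert_{L_2(\mu_n)}}
\renewcommand{\phi}{\varphi}

\title{Functions with average smoothness:\\ empirical covers without defects or brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ashlagi, Gottlieb and Kontorovich that bounds the \emph{empirical} covering numbers of functions with bounded average slope on a doubling space. The original proof repairs each function until its slope can be controlled on the sample. A later approach builds a multiscale family of brackets. We need neither construction: we bound the error at a sample point by the slope at a nearby point of the ambient space, where the hypothesis already applies. The only external tool is Hoeffding's inequality. The argument also lowers the entropy at scale $t$ from order $(L/t^3)^d\log(1/t)$ to order $(L/t^2)^d\log(1/t)$, and the additive error from order $\sqrt L\,n^{-1/(8d)}$ to order $\sqrt L\,n^{-1/(2d+4)}$.
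\end{abstract}

\section{Introduction}

The \emph{average slope} of a function measures its smoothness where the data actually lie. \citet{AGK} proposed it as a replacement for the Lipschitz constant, which charges full price for a steep region however rarely that region is sampled. Their main theorem says that functions of bounded average slope have small covering numbers on a random sample. All of their generalization bounds rest on it.

The theorem has to overcome an obstacle that is absent for Lipschitz functions. The hypothesis constrains the slope under the sampling distribution, while the conclusion concerns the sample. A function in the class can have infinite slope at every sample point (Appendix~\ref{sec:disc}). Our aim is to show that a single triangle inequality gets around this.

\subsection{Our contributions}

We prove the empirical covering number theorem \citep[Theorem 3]{AGK} in its full generality, that is, for the weak average slope and an arbitrary distribution on a doubling space. The cover is the obvious one: rounded step functions on a Voronoi partition. It does not depend on the sample or on the distribution.

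The same two lemmas give sharper forms of the ambient covering bound and of the distance-preservation theorem \citep[Theorems 1 and 4]{AGK}. Neither of these is needed any longer as an intermediate step. We do not revisit the algorithmic results of that paper.

\subsection{Related work}

\citet{AGK} bound the empirical measure of the set where a function is steep, uniformly over a modified class. They define \emph{defects}, prove a structure lemma for defect-free functions, and show that defects can be repaired. The repair relies on a pointwise minimum slope extension, whose theory they develop separately. The repaired functions are then approximated by McShane--Whitney extensions and compared in three different $L_2$ norms. A covering bound for Lipschitz classes finishes the proof.

The simplest earlier route we know goes through \citet[Theorem 1]{HKK23}, who bound the $L_1(\mu)$ bracketing numbers of the class. They sort the cells of a partition into logarithmically many layers according to the oscillation of the function, and give each layer its own bracket width and mass budget. They then count the brackets, bound their size, and check that they cover the class. To obtain an empirical $L_2$ cover from this, one still applies concentration to each bracket, takes a union bound, and passes from $L_1$ to $L_2$. The layers leave extra logarithmic factors in the result. Our proof has no brackets, no layers and no union bound over functions. Bracketing does give better risk bounds than those of \citet{AGK}, as shown by \citet{HKK23,HKK24}, and we do not claim to improve on these. A route through combinatorial dimension is blocked, since the weak class can have infinite fat-shattering dimension \citep{EK}.

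Our ingredients have precedents. The fact that a jump between two nearby points forces a large slope at every point close to them is used both by \citet[Lemma 5]{AGK} and by \citet{HKK23}. Lemma~\ref{lem:transfer} is a functional form of the partition argument with which \citet{Dudley} bounded the Prokhorov distance between a measure and its empirical version. The link between small local oscillation and uniform convergence goes back to \citet{BT}. What we add is the observation that these facts, applied to the \emph{approximation error} of a function instead of its slope, already prove the theorem.

\subsection{Definitions and preliminaries}
\label{sec:def}

\paragraph{Metric probability spaces.}
Throughout, $(\Omega,\rho)$ is a metric space of diameter at most $1$ and $\mu$ is a Borel probability measure on it. The doubling dimension is $d\in[1,\infty)$, so each closed ball is covered by $2^d$ closed balls of half its radius. We write $\mu_n$ for the empirical measure of $n$ independent draws from $\mu$, and fix $0<\delta<1$. For a fixed Borel set $U$ and $\Delta>0$, the inequality of \citet{Hoeffding} states that
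\begin{equation}
\label{eq:hoeffding}
\mathbb{P}\bigl(\mu_n(U)>\mu(U)+\Delta\bigr)\le e^{-2n\Delta^2}.
\end{equation}

\paragraph{Covers and partitions.}
A $t$-\emph{cover} of a set $B$ is a set $A$ such that each element of $B$ is within distance $t$ of some element of $A$. As in \citet{AGK}, $A$ need not be contained in $B$. The least size of a $t$-cover is $\covn(t,B,\cdot)$, where the last argument names the distance. Halving the radius $k\ge0$ times gives
\begin{equation}
\label{eq:doubling}
\covn(2^{-k},\Omega,\rho)\le 2^{kd},
\qquad\text{and hence}\qquad
\covn(s,\Omega,\rho)\le(2/s)^d,\quad 0<s\le2.
\end{equation}
For finite $V\subseteq\Omega$, let $\phi_V$ send each point to its nearest neighbor in $V$, with ties broken by a fixed order on $V$. The fibers of $\phi_V$ are Borel sets, called the \emph{cells} of $V$. If $V$ is an $s$-cover of $\Omega$, then $\rho(x,\phi_V(x))\le s$ for all $x$, and the cells have diameter at most $2s$.

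\paragraph{Step functions.}
Let $S(V,m)$ be the set of functions that are constant on each cell of $V$ and take values in $\{\frac1{2m},\frac3{2m},\ldots,\frac{2m-1}{2m}\}$. It has at most $m^{|V|}$ members. Any $[0,1]$-valued function that is constant on the cells can be \emph{rounded} to a member of $S(V,m)$, with pointwise error at most $1/(2m)$. When choosing $m$, we use $\lfloor z\rfloor\ge 2z/3$ for $z\ge2$. We write $a\wedge b$ for $\min\{a,b\}$.

\paragraph{Local and average slope.}
The \emph{slope} of $f:\Omega\to[0,1]$ at $x$ is
\[
\Lambda_f(x):=\sup_{y\ne x}\frac{|f(x)-f(y)|}{\rho(x,y)}\in[0,\infty].
\]
The functions of \emph{weak average slope} at most $L$ form the class
\[
\wLip_L:=\bigl\{f:\Omega\to[0,1]\;:\;\mu(\Lambda_f\ge\ell)\le L/\ell\text{ for all }\ell>0\bigr\}.
\]
By Markov's inequality, it contains every $f$ whose \emph{strong} average slope $\int\Lambda_f\,d\mu$ is at most $L$. All of our bounds therefore apply to the strong class too.\footnote{Measurability is automatic. For $f\in\wLip_L$, the sets $\{\Lambda_f\le\ell\}$ are closed, $f$ is Lipschitz on each of them, and their union has full measure.}

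\section{Main results and roadmap}
\label{sec:main}

\paragraph{The target.}
Theorem 3 of \citet{AGK} asserts that for $L\ge1$, with probability at least $1-2\delta$,
\begin{equation}
\label{eq:target}
\log\covn\bigl((\alpha+1)\eps_0,\wLip_L,L_2(\mu_n)\bigr)
\le\Bigl(\frac{L}{\alpha^3\eps_0^3}\Bigr)^{d}\log\frac1{\alpha\eps_0},
\qquad\alpha>0,
\end{equation}
where $\eps_0\le C_\delta\sqrt L\,n^{-1/(8d)}$ and $C_\delta$ depends only on $\delta$. It is implicit that $t:=\alpha\eps_0\le1$, since otherwise the right-hand side is negative. The proof given there arrives at \eqref{eq:target} with $cL$ in place of $L$, for an unspecified universal constant $c$.

Theorem~\ref{thm:emp}(a) gives the bound $(64L/t^2)^d\log(1/t)$. This implies the version with $cL$ at every scale, and \eqref{eq:target} itself when $t\le1/64$. Theorem~\ref{thm:emp}(b) gives \eqref{eq:target} exactly as printed, at every scale. It follows from the same argument with more careful rounding, which we carry out in Appendix~\ref{sec:const}.

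\paragraph{The argument.}
We approximate $f$ by $f\circ\phi_V$, where $V$ is an $s$-cover. The error at a point $y$ is at most $s\Lambda_f(y)$. This suffices under $\mu$ (Section~\ref{sec:amb}), but may say nothing when $y$ is a sample point. However, the same error is also at most $(s+2r)\Lambda_f(x)$ for \emph{every} $x$ within distance $r$ of $y$. With high probability, the $r$-neighborhood of any set has almost as much $\mu$-mass as the set has $\mu_n$-mass. So the ambient calculation remains valid on the sample, with $s+2r$ in place of $s$ and a small additive loss (Section~\ref{sec:emp}).

\section{Covering numbers}

\subsection{Ambient covering numbers}
\label{sec:amb}

We start with the ambient case, which introduces the cover.

\begin{theorem}[Ambient $L_2$ covering numbers]
\label{thm:amb}
For $L>0$ and $0<t\le1$,
\[
\log\covn\bigl(t,\wLip_L,L_2(\mu)\bigr)\le\covn\bigl(t^2/(32L),\Omega,\rho\bigr)\log\frac1t .
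\]
\end{theorem}

In this section, average smoothness enters only through the next estimate.

\begin{lemma}[Truncated slope]
\label{lem:trunc}
If $f\in\wLip_L$ and $a>0$, then $\namb{1\wedge a\Lambda_f}^2\le2La$.
\end{lemma}
\begin{proof}
$\displaystyle\namb{1\wedge a\Lambda_f}^2=\int_0^1 2u\,\mu(a\Lambda_f>u)\,du\le\int_0^1 2u\cdot\frac{La}{u}\,du=2La.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amb}]
For $t\ge1/2$, the constant function $1/2$ is a cover. Otherwise, let $s=t^2/(32L)$ and $m=\lfloor1/t\rfloor$, and let $V$ be a smallest $s$-cover of $\Omega$. Each $f\in\wLip_L$ satisfies $|f-f\circ\phi_V|\le1\wedge s\Lambda_f$, so $\namb{f-f\circ\phi_V}\le\sqrt{2Ls}=t/4$. Rounding $f\circ\phi_V$ adds at most $1/(2m)\le3t/4$. Hence $S(V,m)$ is a $t$-cover.
\end{proof}

\subsection{Empirical covering numbers}
\label{sec:emp}

We now show that the same step functions cover the class on the sample.

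\begin{theorem}[Empirical $L_2$ covering numbers]
\label{thm:emp}
Let $L\ge1$, and put
\[
\eps_0:=C_\delta\sqrt L\,n^{-1/(2d+4)},
\qquad
C_\delta:=\bigl(17+\sqrt{\log(1/\delta)}\bigr)^{1/2}.
\]
With probability at least $1-\delta$, the following hold for all $0<t\le1$:
\begin{enumerate}
\item[(a)] $\log\covn\bigl(t+\eps_0,\wLip_L,L_2(\mu_n)\bigr)\le(64L/t^2)^d\log(1/t)$;
\item[(b)] $\log\covn\bigl(t+\eps_0,\wLip_L,L_2(\mu_n)\bigr)\le(L/t^3)^d\log(1/t)$.
\end{enumerate}
\end{theorem}

Both statements survive if $\eps_0$ is increased, and $2d+4\le8d$. Taking $t=\alpha\eps_0$ therefore gives the claims of Section~\ref{sec:main}.

All of the probability is contained in the following lemma, which does not mention smoothness. Its parameters are
\begin{equation}
\label{eq:params}
\gamma:=n^{-1/(d+2)},\qquad r:=4\gamma,\qquad\Delta:=\gamma+\sqrt{\frac{\log(1/\delta)}{2n}} .
\end{equation}
Since $n^{-1/2}\le\gamma$, for $L\ge1$ we have
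\begin{equation}
\label{eq:eps0}
4Lr+\Delta\le C_\delta^2L\gamma=\eps_0^2 .
\end{equation}

\begin{lemma}[From the sample to the ambient space]
\label{lem:transfer}
With probability at least $1-\delta$, the following holds for all $h:\Omega\to[0,1]$ and all $\mu$-measurable $H:\Omega\to[0,\infty)$. If $h(y)\le H(x)$ whenever $\rho(x,y)\le r$, then
\[
\nemp{h}^2\le\namb{H}^2+\Delta .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:doubling}, a smallest $(r/2)$-cover partitions $\Omega$ into $N\le\gamma^{-d}=n\gamma^2$ cells of diameter at most $r$. There are at most $2^N$ unions of cells, and $2^Ne^{-2n\Delta^2}\le2^Ne^{-2N}\delta\le\delta$. So by \eqref{eq:hoeffding}, with probability at least $1-\delta$, every union of cells $U$ satisfies $\mu_n(U)\le\mu(U)+\Delta$.

Assume this event. Given $u\in[0,1]$, let $U$ be the union of the cells that meet $\{h>u\}$. Then $H>u$ throughout $U$, and so
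\[
\mu_n(h>u)\le\mu_n(U)\le\mu(U)+\Delta\le\mu(H>u)+\Delta .
\]
Multiply by $2u$ and integrate over $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emp}(a)]
Assume the event of Lemma~\ref{lem:transfer}. For $t\ge1/2$, the constant $1/2$ is a cover. Otherwise, let $s=t^2/(32L)$ and $m=\lfloor1/t\rfloor$, and let $V$ be a smallest $s$-cover of $\Omega$. For $f\in\wLip_L$ and $\rho(x,y)\le r$, we have $\rho(x,\phi_V(y))\le r+s$, whence
\begin{equation}
\label{eq:key}
|f(y)-f(\phi_V(y))|\le|f(y)-f(x)|+|f(x)-f(\phi_V(y))|\le(s+2r)\Lambda_f(x).
\end{equation}
Thus Lemma~\ref{lem:transfer} applies to $h=|f-f\circ\phi_V|$ and $H=1\wedge(s+2r)\Lambda_f$. Together with Lemma~\ref{lem:trunc} and \eqref{eq:eps0}, it gives
\[
\nemp{f-f\circ\phi_V}^2\le2L(s+2r)+\Delta\le(t/4)^2+\eps_0^2 .
\]
Rounding $f\circ\phi_V$ adds at most $1/(2m)\le3t/4$ to the distance, so $S(V,m)$ is a $(t+\eps_0)$-cover. By \eqref{eq:doubling}, the logarithm of its size is at most $|V|\log m\le(64L/t^2)^d\log(1/t)$.
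\end{proof}

\subsection{Preserving distances}

A different choice of $h$ and $H$ compares the empirical and ambient metrics on the class.

\begin{theorem}[Empirical versus ambient distances]
\label{thm:dist}
With probability at least $1-\delta$, for all $L>0$ and all $f,g\in\wLip_L$,
\[
\nemp{f-g}\le\namb{f-g}+(6\sqrt L+1)\,n^{-1/(2d+4)}+\Bigl(\frac{\log(1/\delta)}{2n}\Bigr)^{1/4}.
\]
\end{theorem}
\begin{proof}
By the triangle inequality, Lemma~\ref{lem:transfer} applies to
\[
h=|f-g|,\qquad H=|f-g|+(1\wedge r\Lambda_f)+(1\wedge r\Lambda_g).
\]
With Lemma~\ref{lem:trunc}, this gives $\nemp{f-g}\le\namb{f-g}+2\sqrt{2Lr}+\sqrt\Delta$. Now substitute \eqref{eq:params}.
\end{proof}

\begin{remark}
The corresponding bound in \citet[Theorem 4]{AGK} is
\[
6\namb{f-g}+25n^{-1/(4d)}+15\sqrt L\,n^{-1/(8d)}+(6+2^{d/4})n^{-1/8}+\Bigl(\frac{162}{n}\log\frac2\delta\Bigr)^{1/4}.
\]
Theorem~\ref{thm:dist} implies it for every $L>0$, because $2d+4\le\max\{4d,8\}\le8d$.
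\end{remark}

\appendix

\section{The constant at coarse scales}
\label{sec:const}

Part (b) of Theorem~\ref{thm:emp} adds to part (a) only in the range $1/64<t<1/2$, and only in the numerical constant. To gain that constant, we round the mean of $f$ on each cell instead of its value at the center.

\begin{proof}[Proof of Theorem~\ref{thm:emp}(b)]
Assume the event of Lemma~\ref{lem:transfer} and, as before, that $t<1/2$. Write $L/t^3=\theta2^k$, where $k\ge0$ is an integer and $1\le\theta<2$. Put
\[
s=2^{-k},\qquad m=\lfloor t^{-\theta}\rfloor\ge\tfrac23t^{-\theta},\qquad a=Ls=\theta t^3<\tfrac14,
\]
and let $V$ be a smallest $s$-cover of $\Omega$. By \eqref{eq:doubling} and $d\ge1$,
\[
\log|S(V,m)|\le2^{kd}\theta\log(1/t)\le(L/t^3)^d\log(1/t).
\]
We show that $S(V,m)$ is a $(t+\eps_0)$-cover.

Fix $f\in\wLip_L$, and let $g$ equal $\frac12(\inf_Wf+\sup_Wf)$ on each cell $W$ of $V$. If $y\in W$ and $\rho(x,y)\le r$, then passing through $x$ as in \eqref{eq:key} gives
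\[
|f(y)-g(y)|\le\tfrac12\sup_{z\in W}|f(y)-f(z)|\le\tfrac12\wedge(s+r)\Lambda_f(x)=:H(x).
\]
Since $u\,\mu(H>u)\le u\wedge(a+Lr)\le(u\wedge a)+Lr$, Lemma~\ref{lem:transfer} and \eqref{eq:eps0} yield
\[
\nemp{f-g}^2\le\int_0^{1/2}2(u\wedge a)\,du+Lr+\Delta\le a-a^2+\eps_0^2 .
\]
Let $\bar f$ be the $\mu_n$-mean of $f$ on each cell (zero on cells without sample points), and let $\hat f\in S(V,m)$ be its rounding. In $L_2(\mu_n)$, the function $\bar f$ is the orthogonal projection of $f$ onto the functions that are constant on cells. Hence
\[
\nemp{f-\hat f}^2=\nemp{f-\bar f}^2+\nemp{\bar f-\hat f}^2
\le\nemp{f-g}^2+\frac1{4m^2}\le t^2\psi(t,\theta)+\eps_0^2,
\]
where $\psi(t,\theta):=\theta t-\theta^2t^4+\frac9{16}t^{2\theta-2}$.

It remains to check that $\psi\le1$. The function $\psi$ is nondecreasing in $t\in(0,\frac12]$, because $4\theta t^3\le1$ and $\theta\ge1$. At the right endpoint,
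\[
\psi(\tfrac12,\theta)=\frac\theta2-\frac{\theta^2}{16}+\frac9{16}\,4^{1-\theta}.
\]
This is convex in $\theta\in[1,2]$, since its second derivative is at least $-\frac18+\frac9{64}>0$. Its values at $\theta=1$ and $\theta=2$ are $1$ and $\frac{57}{64}$, so it never exceeds $1$.
\end{proof}

\section{An illustrative example and discussion}
\label{sec:disc}

\paragraph{The slope cannot be controlled on the sample.}
Let $\mu$ be uniform on $\Omega=[0,1]$. Let $\Omega_n$ be the set of sample points, and let $f$ equal $1/(2n)$ on $\Omega_n$ and $0$ elsewhere. Off the sample, $\Lambda_f(x)=1/(2n\rho(x,\Omega_n))$. Thus $\mu(\Lambda_f\ge\ell)\le1/\ell$, and $f\in\wLip_1$. Yet $\Lambda_f=\infty$ at every sample point, so
\[
\sup_{f\in\wLip_1}\mu_n(\Lambda_f\ge\ell)=1\qquad\text{for all }n\text{ and }\ell .
\]
A proof that works with the empirical measure of the steep set must therefore modify such functions first. This is the purpose of defect repair in \citet{AGK}. The approximation error of this $f$, on the other hand, is at most $1/(2n)$ everywhere. Inequality \eqref{eq:key} bounds the approximation error directly, and its right-hand side is integrated only against $\mu$, so no repair is needed.

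\end{document}
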